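\documentclass{elsart}
\usepackage{amsmath,amssymb}
\begin{document}
\def\re#1{(\ref{#1})}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\HH{\mathsf{H}}
\def\EE{\mathcal{E}}
\def\MM{\mathcal{M}}
\def\BB{\mathcal{B}}
\def\OO{\mathcal{O}}

\begin{frontmatter}
\title{Multiple vacua in two-dimensional QCD with dynamical adjoint quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Witten proposed that each vacuum ($k$-sector) of a two-dimensional gauge theory with adjoint quarks is the state produced by colour charges at infinity. This has been verified for infinitely heavy quarks. We prove it for dynamical quarks of mass $m$, for every simple gauge group, provided $g/m$ is smaller than a constant which depends neither on the volume nor on the lattice spacing. Wilson loops and bounded local observables in the $k$-sector of a circle of length $L$ agree, up to $O(e^{-cgL})$, with those measured between $k$-fundamental charges a distance $L$ apart. In contrast with the pure gauge theory, all charges of the same $N$-ality produce the same vacuum. The known Wilson loops are recovered as $m\to\infty$.
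\end{abstract}
\end{frontmatter}

\section{Introduction}

How many vacua a non-abelian gauge theory has, and what selects one of them, are infinite-volume questions which are seldom under analytic control. In two dimensions there is a concrete proposal. The $\theta$ angle of electrodynamics describes a background field created by charges at the ends of space \cite{coleman}, and Witten \cite{witten} argued that colour charges at the ends of space likewise generate the discrete vacua of $QCD_2$ with adjoint quarks. These vacua also have an intrinsic definition, on a space without boundary, through the centre of the gauge group. Witten's conjecture, in the form examined in \cite{bgv,bgv2}, is that the two definitions agree after decompactification.

When the quarks are frozen both sides can be computed exactly. At finite mass the theory is no longer solvable, pairs can be created, and the electric energy has an ultraviolet divergence. For the abelian model there is a rigorous treatment based on bosonization \cite{fs}. Here we prove the conjecture in the non-abelian theory at finite, sufficiently large $m/g$, with bounds that are uniform in the ultraviolet cutoff.

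\section{$k$-sectors and dynamical quarks}

Let $G$ be compact, simple and simply connected. The quarks are Majorana fermions in a non-trivial real representation $V$ on which the centre acts trivially. The basic case is a single adjoint Majorana field, and any number of adjoint Majorana or Dirac flavours of equal mass is included. Irreducible representations $R$, of dimension $d_R$ and quadratic Casimir $C_R$, fall into classes labelled by the characters $k$ of the centre. Each class contains exactly one representation $\mu_k$ of least Casimir, which is minuscule or trivial \cite{kt}. For $SU(N)$, $k$ is the $N$-ality and $\mu_k$ is the $k$-fundamental representation.

At $m=\infty$, a Wilson loop in the representation $S$, enclosing an area $\mathcal A$ and surrounded by a loop at infinity in the representation $\mu_k$, has the value \cite{psz,kt}
\beq\label{frozen}
\sum_{R\subset\mu_k\otimes S}\frac{d_R}{d_{\mu_k}d_S}\,
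\exp\Big[-\frac{g^2\mathcal A}{2}\,(C_R-C_{\mu_k})\Big],
\eeq
where the components are counted with multiplicity. For the adjoint loop of $SU(N)$, Bassetto, Griguolo and Vian \cite{bgv,bgv2}, building on \cite{gpss}, obtained the same expression by decompactifying the $k$-sector of the sphere; it is Eq.~(1) of \cite{bgv}. They also showed that the equivalence fails at finite area. The stability of a charge at infinity against pair creation was analysed in \cite{psz,kt} by inserting static loops. With dynamical quarks the sectors have been studied through anomalies and infrared descriptions \cite{cjtu,kors}, and on the lattice by strong-coupling expansions and numerical methods \cite{dkps,dgps}. We know of no earlier proof of the equivalence at finite mass.

We use the lattice Hamiltonian of \cite{dkps,dgps},
\beq\label{ham}
H=\frac{g^2a}{2}\sum_n E_n^2-i\sum_n t_n\,\chi_n^TU_n\chi_{n+1},
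\qquad t_n=\frac12\Big(\frac1a+(-1)^nm\Big),
\eeq
with the Gauss law imposed. The $\chi_n$ are $V$-valued, with $\{\chi_n^i,\chi_{n'}^{j}\}=\delta_{nn'}\delta^{ij}$. The link $(n,n+1)$ carries $U_n\in G$ and its electric field $E_n$. We take $0<a\le 1/(2m)$ and $-L/2\le na<L/2$, with $L/a$ a multiple of four. Links with $n$ even are called strong, the others weak. The Fock space of two sites joined by a strong link is the exterior algebra of $V$, so all weak links carry representations of one and the same class. We compare two systems.
\begin{itemize}
\item The {\it circle}, with periodic or antiperiodic fermions and no external charge, restricted to the sector in which this class is $k$.
\item The {\it interval} $(R,R')$, with static charges $R$ and $\bar R'$ at its two ends, where $R$ and $R'$ are of class $k$.
\end{itemize}

Let $\Psi$ be any normalized ground state of either system, with energy $\EE$. We consider observables $\OO$ of two kinds, located within a distance $d$ of the origin. The first is a bounded, even, gauge-invariant operator, with $\la\OO\ra=\la\Psi,\OO\Psi\ra$. The second is a rectangular Wilson loop of Euclidean duration $\tau$, in any irreducible representation $S$:
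\beq\label{loop}
\la\OO\ra=\la\Phi\Psi,\,e^{-\tau(H-\EE)}\,\Phi\Psi\ra,\qquad
\Phi=d_S^{-1/2}\,S(U_{n_1}\cdots U_{n_2}).
\eeq
Here $\Phi$ is an isometry into the space of states with two more static sources. We write $c,C$ for positive constants depending only on $G$ and $V$. A constant $C_\OO$ may also depend on $gd$, and on $\|\OO\|$ or on $S$ and $g\tau$. None of them depends on $a$, $m$ or $L$.

{\bf Theorem.} {\it There is $c_0=c_0(G,V)>0$ such that the following holds for $0<g\le c_0m$, for all $a\le1/(2m)$ and for every class $k$.
\begin{enumerate}
\item There are numbers $\la\OO\ra_k$, independent of $L$ and bounded by $C_\OO$, such that both on the circle and on the interval $(\mu_k,\mu_k)$
\beq\label{main}
\big|\la\OO\ra-\la\OO\ra_k\big|\le C_\OO\,e^{-cgL}\qquad\mbox{for }gL\ge C_\OO .
\eeq
\item The same bound, with the same $\la\OO\ra_k$, holds on the interval $(R,R')$ for arbitrary $R,R'$ of class $k$, provided that also $L\ge C_{R,R'}\,m/g^2$. The constant $C_{R,R'}$ depends only on $G,V,R,R'$.
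\item For a Wilson loop of fixed size, $\la\OO\ra_k$ tends to \re{frozen} as $m\to\infty$ at fixed $g$, uniformly in $a$. At finite $m$, and for $L\ge m/g^2$, the ground state energies $\EE^{(k)}$ of the circle obey
\beq\label{tension}
\Big|\frac{\EE^{(k)}-\EE^{(0)}}{L}-\frac{g^2}{2}\,C_{\mu_k}\Big|\le C g^2\,(g/m)^{1/5}.
\eeq
\end{enumerate}}

The first statement is Witten's conjecture. The second is false at $m=\infty$, where every link of the interval $(R,R)$ carries $R$; the scale $m/g^2$ is the length at which a string breaks. Different $k$ are distinguished by a local observable, the action of the centre on a weak link. Charges at infinity therefore produce exactly $N$ vacua for $SU(N)$.

The terms of \re{ham} that couple neighbouring sites are of order $1/a$, so they cannot be expanded directly. In Sections 3 and 4 we show that $H$ is nevertheless unitarily equivalent to a chain of large, weakly coupled cells. In Section 5 we show that the middle of this chain is insensitive to its ends.

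\section{The cell representation}

Call a {\it block} a run of sites bounded by two weak links, and let $\mathcal F$ be its fermionic Fock space. Fix the representations $R,R'$ (the {\it labels}) carried by the bounding links. By the Peter--Weyl theorem and the Gauss law we may set $U=1$ inside the block, and its states form the space
\[
\MM(R,R')=(R\otimes\mathcal F\otimes\bar R')^G .
\]
The inner hopping terms become free, and on an inner link
\beq\label{gauss}
E_n^2=\sum_\alpha\big(e^\alpha+Q(f_n\otimes T^\alpha)\big)^2,\qquad Q(F)=\tfrac12\chi^TF\chi .
\eeq
Here $f_n$ projects on the part of the block to the left of the link, and $T^\alpha$, $e^\alpha$ are the generators of $V$ and $R$. A static source inside the block adds a tensor factor, and its generator is added to $e^\alpha$ on the links to its right. Adjacent blocks are joined by matching their common label and summing over it.

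Apart from colour, the free one-particle Hamiltonian is
\[
(hv)_n=-it_nv_{n+1}+it_{n-1}v_{n-1}.
\]
Write $h=-i\nabla+h_m$, where $(\nabla v)_n=(v_{n+1}-v_{n-1})/2a$ and $\|h_m\|\le m$. The strong links contribute to $h$ a matrix with eigenvalues $\pm t_0$, and the weak ones a matrix of norm $t_1=t_0-m$. Hence, on the line, the circle and the interval,
\beq\label{coerc0}
\|hv\|\ge m\|v\|,\qquad \|\nabla v\|\le2\|hv\| .
\eeq

A sharp cut has a commutator of order $1/a$ with $h$. We use instead a variant of the smooth projections of Coifman and Meyer \cite{cm}, adapted to Majorana fermions.

{\bf Lemma 1.} {\it If $mw$ is large enough, there is a real orthogonal projection $\Pi$ on $\ell^2(\mathbb Z)$ such that $\Pi-1_{n<0}$ acts only on the sites $|na|\le w/2$, and}
\beq\label{comm}
\|[h,\Pi]\|\le C/w,\qquad \|[h,[h,\Pi]]\|\le Cm/w .
\eeq

{\it Proof.} Put $x=(n+\frac12)a$, and let $b$ be a fixed smooth function of $x/w$, constant near $\pm\infty$. Then $b$ obeys the bounds \re{comm}. Indeed $[h,b]$ is a hopping term with coefficients $O(1/w)$, while $\|[\nabla,[\nabla,b]]\|\le C/w^2$, $\|[h_m,b]\|\le Cma/w$ and $\|\nabla\|\le1/a$. If $P_\pm$ project on the positive and negative spectrum of $h$, then
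\[
P_+bP_-=\int_0^\infty e^{-s|h|}P_+[h,b]P_-e^{-s|h|}\,ds,
\]
so that $\|[{\rm sgn}\,h,b]\|\le C/(mw)$.

The reflection $(Pv)_n=(-1)^nv_{-1-n}$ is real orthogonal, commutes with $h$ and has $P^2=-1$. Since $h$ is imaginary, $\rho=iP\,{\rm sgn}\,h$ is real and symmetric, commutes with $h$, and has $\rho^2=1$. Moreover $\rho\,b(x)=b(-x)\rho+O(1/mw)$.

Take $\vartheta$ smooth and odd, equal to $\pi/2$ for $x\ge w/8$. Set $\sigma=\frac12(1-\sin\vartheta)$ and $\beta=\frac12\cos\vartheta$, so that $\sigma(-x)=1-\sigma(x)$ and $\beta^2=\sigma(1-\sigma)$. Let $\xi$ be an even smooth cutoff, equal to $1$ for $|x|\le w/8$ and to $0$ for $|x|\ge w/4$. The real symmetric matrix
\[
\Pi'=\sigma+\tfrac12(\beta\rho\,\xi+\xi\rho\,\beta)
\]
equals $\sigma+\beta\rho$ up to $O(1/mw)$. To the same accuracy its square is $\sigma^2+\beta^2+\beta\rho=\sigma+\beta\rho$. Its spectrum is therefore close to $\{0,1\}$, and we define
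\[
\Pi=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-\Pi')^{-1}dz .
\]
The support property is inherited from $\Pi'$. By the Leibniz rule, the bounds \re{comm} pass from $\sigma,\beta,\xi,\rho$ to $\Pi'$, to its resolvent and to $\Pi$. $\Box$

We choose the scales in terms of a small number $\eta\ge(g/m)^{1/5}$:
\beq\label{scales}
w=\frac{\eta}{g},\qquad \frac1{\eta^3g}\le\ell\le\frac2{\eta^3g},\qquad \ell/a\ \mbox{even}.
\eeq
Thus $mw\ge\eta^{-4}$ and $g^2\ell\le2\eta^2m$. Until the end of Section 4, constants do not depend on $\eta$.

Let $L\ge10\ell$ and $J=\lfloor L/2\ell\rfloor-1$. Place a translate $\Pi_j$ of $\Pi$ at each point $j\ell$, $-J<j\le J$. The sites and links within a distance $w$ of $j\ell$ form {\it zone} $j$. {\it Cell} $j$, for $|j|\le J$, is the range of $p_j=\Pi_{j+1}-\Pi_j$, where $\Pi_{-J}=0$ and $\Pi_{J+1}=1$. On the circle the cells $\pm J$ are merged into one. The decoupled one-particle Hamiltonian is
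\[
\tilde h=\sum_jp_jhp_j=h-\sum_jr_j ,
\]
where $r_j$ is the translate of $[[h,\Pi],\Pi]$. Both $r_j$ and $[\tilde h,r_j]=[h,r_j]$ act inside zone $j$. Since $[h,[[h,\Pi],\Pi]]=[[h,[h,\Pi]],\Pi]$, Lemma 1 gives
\beq\label{rbound}
\|r_j\|\le C/w,\qquad \|[\tilde h,r_j]\|\le Cm/w .
\eeq
The zones are disjoint, so $\|h-\tilde h\|\le m/2$. By \re{coerc0}, the operator $\omega=|\tilde h|$ then satisfies
\beq\label{coerc}
\omega\ge m/2,\qquad \omega^2\ge c\,(m^2+\nabla^\dagger\nabla).
\eeq

The cells can be turned into blocks. There is a real rotation $e^{X}$, with $X$ antisymmetric and acting within $w/2$ of $j\ell$, which takes $\Pi_j$ to a sharp projection $1_{n<n_j}$. In each cell $\tilde h$ is antisymmetric and invertible, so the cell has even dimension. Applied to the interval, this shows that the sharp cuts fall on weak links; the circle has the same cuts.

The rotation is implemented by the unitary operator $\exp(\frac12\sum X_{nn'}\chi_n^TU_{nn'}\chi_{n'})$, where $U_{nn'}$ is the parallel transporter inside the zone. This operator is even and gauge invariant, and it commutes with $E_n^2$ outside the zone. We conjugate $H$ and the observables by all these operators, and use the rotations to identify each new block with its cell.

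The physical space is now the subspace with matching labels of the graded tensor product
\beq\label{chain}
\bigotimes_j\ \bigoplus_{R,R'\ {\rm of\ class}\ k}\MM_j(R,R') .
\eeq
Up to a constant independent of the labels, the hopping term is $\sum_jH^0_j+\sum_jQ(r_j)$. Here $H_j^0=\sum_i\omega_ib_i^\dagger b_i$ is summed over the positive-energy modes $u_i$ of $\tilde h$ in cell $j$, colour included, and $\chi=\sum_i(u_ib_i+\bar u_ib_i^\dagger)$.

For a link outside the zones, $E_n^2$ acts on one cell. For a link in zone $j$ it acts, like $Q(r_j)$, on the block formed by the cells $j-1$ and $j$. In both cases \re{gauss} holds, with $f_n=1_{n'\le n}-\Pi_{j'}$ if the block begins at the cut $j'$.

\section{The electric energy}

In this section $H^0$ is the free Hamiltonian of the block under consideration, $\psi$ is a unit vector, and $\nu^2=\la\psi,H^0\psi\ra/m$. The estimates are of the number-operator type used by Glimm and Jaffe \cite{gj}.

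For an imaginary antisymmetric matrix $F$,
\beq\label{split}
\begin{gathered}
Q(F)=D+A+A^\dagger-\tfrac12\sum_iF_{ii},\\
D=\sum_{i,l}F_{il}\,b_i^\dagger b_l,\qquad A=\tfrac12\sum_{i,l}K_{li}\,b_lb_i ,
\end{gathered}
\eeq
where $F_{il}=\la u_i,Fu_l\ra$ and $K_{li}=\la\bar u_l,Fu_i\ra=-K_{il}$. The constant vanishes for $F=f_n\otimes T^\alpha$, because $T^\alpha$ is traceless. Set
\[
k_i^2=\sum_l|K_{li}|^2,\qquad |K|^2=\sum_ik_i^2\,(m/\omega_i)^{1/2}.
\]
The operator $\sum_lK_{li}b_l$ has norm $k_i$, so the Schwarz inequality gives
\beq\label{Abound}
\|A\psi\|\le\sum_ik_i\|b_i\psi\|\le C|K|\,\nu .
\eeq
We claim that
\beq\label{Kbound}
|K|^2\le C\quad\mbox{for }F=f_n\otimes T^\alpha,\qquad
|K|^2\le Cm/w\quad\mbox{for }F=r_j .
\eeq

By \re{coerc} and the one-dimensional Sobolev inequality on the sublattice containing $n$,
\[
|v_n|^2\le\frac{Ca}{m+s}\,\la v,(\omega^2+s^2)v\ra\qquad(s\ge0).
\]
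Equivalently, the diagonal entries of $(\omega^2+s^2)^{-1}$ are at most $Ca/(m+s)$. Integrating against $s^{-1/4}ds$ we get
\beq\label{dos}
\sum_i\omega_i^{-5/4}|u_i(n)|^2\le Ca\,m^{-1/4}.
\eeq

Now $K_{li}=-\la\bar u_l,[\tilde h,F]u_i\ra/(\omega_i+\omega_l)$, and two kinds of terms occur in the commutator. The first is a hopping term on one link, of size $C/a$. Using $(\omega_i+\omega_l)^2\ge\omega_i^{3/4}\omega_l^{5/4}$ and \re{dos} twice, it contributes to $|K|^2$ at most $Cm^{1/2}a^{-2}(am^{-1/4})^2=C$. The second is an operator $M$ acting in one zone. By \re{dos} it contributes at most
\[
Cm^{1/2}\sum_i\omega_i^{-5/2}\|Mu_i\|^2\le C\|M\|^2w/m .
\]
Since $\tilde h$ does not connect different cells, $[\tilde h,f_n]$ consists of the hopping term on link $n$ and, if this link is in zone $j$, of $M=-[r_j,1_{n'\le n}]$. For $F=r_j$ there is only $M=[\tilde h,r_j]$. Thus \re{Kbound} follows from \re{rbound}.

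Let $D_n^\alpha$ be the operator $D$ belonging to $f_n\otimes T^\alpha$, and define
\[
W_n=\sum_\alpha(e^\alpha+D_n^\alpha)^2 .
\]
This operator is non-negative and conserves the number of quarks.

{\bf Lemma 2.} {\it There are numbers $\kappa_n$, independent of labels and sources, such that for $0<\delta\le1$
\beq\label{wick}
\pm(E_n^2-\kappa_n-W_n)\le\delta\,(W_n+1)+\frac{C}{\delta m}\,H^0 .
\eeq
If two links of a block are at most a distance $u\ge1/m$ apart, then}
\beq\label{pauli}
(D_n^\alpha-D_{n'}^\alpha)^2\le Cu\,H^0 .
\eeq

{\it Proof.} Fix $\alpha$ and put $X=e+D$. Since $e$ commutes with the fermions,
\begin{align*}
\|(e+Q)\psi\|^2-\|X\psi\|^2={}&4\,{\rm Re}\la X\psi,A\psi\ra+2\,{\rm Re}\la\psi,[A,D]\psi\ra+2\|A\psi\|^2\\
&+\la\psi,[A,A^\dagger]\psi\ra+2\,{\rm Re}\la\psi,A^2\psi\ra .
\end{align*}
The first and third terms are controlled by \re{Abound} and \re{Kbound}. In the second, $[A,D]=\sum(KF)_{li}b_lb_i$. The $l$-th row of $KF$ has norm at most $Ck_l$, so $\|[A,D]\psi\|\le C\nu$ as in \re{Abound}. In the fourth,
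\beq\label{AA}
[A,A^\dagger]=\tfrac12\sum_ik_i^2-\sum_{i,l}(K^\dagger K)_{il}\,b_i^\dagger b_l .
\eeq
The last sum lies between $0$ and $CH^0/m$. The constant, summed over $\alpha$, defines $\kappa_n$.

For the fifth term, order the modes by increasing energy and write $A=\sum_iA_i$, with $A_i=\frac12(\sum_lK_{li}b_l)b_i$. The $A_i$ commute and have square zero, so $A^2=2\sum_iA_{<i}A_i$, where $A_{<i}=\sum_{l<i}A_l$. Applying \re{Abound} and \re{AA} to $A_{<i}$ gives
\[
\|A_{<i}^\dagger\psi\|^2\le C\nu^2+\sum_{l<i}k_l^2\le C\nu^2+C(\omega_i/m)^{1/2}.
\]
Therefore
\[
|\la\psi,A^2\psi\ra|\le C\sum_i\big[\nu+(\omega_i/m)^{1/4}\big]\,k_i\|b_i\psi\|\le C\nu^2+C\nu .
\]
After subtraction of the constant, the five terms total at most $C\nu(1+\nu+\|X\psi\|)$ in modulus. This gives \re{wick}.

For \re{pauli}, let $I$ be the set of sites between the two links, and regard $\psi$ as a collection of antisymmetric wave functions on the lattice. Then $D_n^\alpha-D_{n'}^\alpha$ is, up to sign, the one-body operator $1_I\otimes T^\alpha$ followed by the projection on positive energies. Its norm on $\psi$ is thus at most $C\|\mathcal N_I\psi\|$, where $\mathcal N_I$ counts the particles in $I$.

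Let $\nabla_I$ retain only the differences internal to $I$. The square root is operator monotone, so \re{coerc} gives $\omega\ge c\,(m^21_I+\nabla_I^\dagger\nabla_I)^{1/2}$. Now $\nabla_I^\dagger\nabla_I$ is the Neumann Laplacian on each of the two sublattices of $I$. Hence the $i$-th eigenvalue on $I$ of this lower bound is at least $c\,i/u$, for $i\ge1$. The exclusion principle then gives $\la\psi,H^0\psi\ra\ge(c/u)\|\mathcal N_I\psi\|^2$. $\Box$

{\bf Lemma 3.} {\it For $\eta$ small, with $\gamma=cg^2\ell$ and $\ve=C\eta$, the Hamiltonian is the restriction to matching labels of
\beq\label{reduced}
\EE_*+\sum_j\EE_j+\gamma\,\HH,\qquad \HH=\sum_jH_j+\sum_j\phi_j .
\eeq
The number $\EE_*$ does not depend on $k$, and $\EE_j=\frac12g^2\ell_jC_{\mu_k}+O(\eta g^2\ell)$, where $\ell_j$ is the length of cell $j$ outside the zones. The operator $H_j$ acts on cell $j$ and conserves its labels. It has an even ground state $\Omega_j$ with labels $(\mu_k,\mu_k)$. The operator $\phi_j$ acts on the cells $j-1,j$ and conserves their outer labels. With $P_j=|\Omega_j\ra\la\Omega_j|$,
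\beq\label{weak}
H_j\Omega_j=0,\qquad H_j\ge1-P_j,\qquad \pm\phi_j\le\ve\,(H_{j-1}+H_j+1).
\eeq
In the presence of the sources of \re{loop}, Eq.~\re{reduced} holds with the same numbers. The cells affected by the sources obey $H_j\ge-C$, and the last bound in \re{weak} holds for them with $1$ replaced by a constant depending on $S$.}

{\it Proof.} With sums over the links of cell $j$ outside the zones, define
\[
\hat H_j=H_j^0+\frac{g^2a}2\sum_n(E_n^2-\kappa_n),\qquad Y_j=H_j^0+\frac{g^2a}2\sum_nW_n .
\]
Taking $\delta=\eta$ in \re{wick} and using $g^2\ell\le2\eta^2m$, we find
\beq\label{sandwich}
\pm(\hat H_j-Y_j)\le C\eta\,(Y_j+g^2\ell).
\eeq

The operator $Y_j$ conserves the quark number. Without quarks there is one state for each label $R=R'$, with $Y_j=\frac12g^2\ell_jC_R$. With quarks, $Y_j\ge m/2\ge g^2\ell/4\eta^2$. So the lowest eigenvalue of $Y_j$ belongs to $R=\mu_k$, is simple, and is separated from the others by at least $cg^2\ell$.

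By \re{sandwich} and the min--max principle, $\hat H_j$ has a simple lowest eigenvalue $\EE_j$ of the stated size, with a gap of at least $\gamma$. The same comparison inside the even part of $\MM_j(\mu_k,\mu_k)$ shows that the eigenvector lies there. Put $H_j=(\hat H_j-\EE_j)/\gamma$. Then \re{sandwich} also gives
\beq\label{YH}
Y_j+g^2\ell\le C\gamma\,(H_j+1).
\eeq

Define $\gamma\phi_j$, on matching labels, as the sum of $Q(r_j)$ without its constant in \re{split} and of $\frac12g^2a\sum(E_n^2-\kappa_n)$ over zone $j$. Where the labels do not match, set $\phi_j=0$. The subtracted constants go into $\EE_*$. By \re{rbound}, \re{Abound} and \re{Kbound}, the expectation of the first part is bounded in modulus by
\[
\frac{C}{mw}\la H^0\ra+C\Big(\frac{\la H^0\ra}{w}\Big)^{1/2}
\le C\eta\la H^0\ra+\frac{C}{\eta w}\le C\eta\,\big(\la H^0\ra+g^2\ell\big).
\]

For the second part, \re{wick} with $\delta=1$ gives $\pm(E_n^2-\kappa_n)\le2W_n+1+CH^0/m$. Let $n'$ be a link of cell $j-1$, outside the zone but within $1/g$ of $j\ell$. By \re{pauli}, $W_n\le2W_{n'}+CH^0/g$. Averaging over $n'$ we obtain $W_n\le(C/g)(Y_{j-1}+Y_j)$. The zone has length $2w=2\eta/g$, so altogether
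\beq\label{phiY}
\pm\gamma\phi_j\le C\eta\,(Y_{j-1}+Y_j+g^2\ell).
\eeq
Together with \re{YH} this proves \re{weak}.

With sources, Lemma 2 and \re{sandwich} are unchanged, whatever the class of the labels. Hence $0\le Y_j\le2\gamma H_j+Cg^2\ell$. A source between $n'$ and $n$ changes the comparison to $W_n\le3W_{n'}+CH^0/g+C\,C_S$. Apart from an absolute factor, this only multiplies the term $g^2\ell$ of \re{phiY} by $1+C_S$. $\Box$

The estimate \re{tension} follows at once. On the circle, \re{weak} and the trial state $\bigotimes\Omega_j$ show that the ground state energy of $\HH$ lies in $[-2J\ve,2J\ve]$. Also $\sum_j\ell_j=L(1+O(\eta^4))$. Thus $\EE^{(k)}=\EE_*+\frac12g^2LC_{\mu_k}+O(\eta g^2L)$, and we take $\eta=(g/m)^{1/5}$.

\section{Charges at infinity and decompactification}

From now on $\eta$ is a fixed small number, depending only on $G$ and $V$, and $c_0=\eta^5$. Then $g\ell$ and $\gamma/g$ are bounded above and below by constants.

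We divide the chain into the {\it inner} cells $|j|\le q$ and an {\it environment} made of all the others. Let $H_e$ be the sum of the terms of $\HH$ internal to the environment, restricted to matching labels there and shifted by a suitable constant. We shift $\HH$ by the same constant.

{\bf Lemma 4.} {\it In the cases (1) and (2) of the Theorem one can choose $q\ge J/2$ and the shift so that $H_e\ge0$, the two couplings to the environment obey
\beq\label{env}
\pm\phi\le\ve\,(2H_e+H_{j}+1),\qquad j=-q\ \mbox{or}\ q,
\eeq
and there is a unit vector $\psi_e$, with both inward labels equal to $\mu_k$, such that $\la\psi_e,H_e\psi_e\ra\le7\ve$.}

{\it Proof.} In case (1) take $q=J-1$, no shift, and for $\psi_e$ the ground state of the remaining cell or cells.

In case (2), let $\Sigma_i$ be the Hamiltonian of the $i$ outermost cells on both sides, with matching labels, outer labels $R,R'$ and free inward labels. Let $\Theta_i$ be the sum of the two innermost $H_j$ among these cells. Let $y_i$ be the bottom of the spectrum of $\Sigma_i-\frac12\Theta_i$. Let $y_i+z_i$ be the bottom of the spectrum of $\Sigma_i$ when both inward labels are $\mu_k$. Then $y_1\ge0$ and $0\le z_i\le\infty$. By \re{weak},
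\[
\Sigma_{i+1}-\tfrac12\Theta_{i+1}\ge(1-2\ve)\Sigma_i+2\ve\big(\Sigma_i-\tfrac12\Theta_i\big)+\big(\tfrac12-\ve\big)\Theta_{i+1}-2\ve .
\]
The right side conserves the two labels between the old cells and the new ones. If both are $\mu_k$, then $\Sigma_i\ge y_i+z_i$. Otherwise $\Sigma_i\ge y_i$ and $\Theta_{i+1}\ge1$. Hence
\beq\label{rec}
y_{i+1}\ge y_i+(1-2\ve)\min(z_i,\tfrac12)-2\ve .
\eeq

An upper bound on $y_i$ comes from screening. The representation $V$ is self-dual and faithful on $G$ modulo its centre, so its tensor powers contain every representation of trivial class. There is thus a finite sequence $R=R_0,R_1,\dots,\mu_k$ with $R_{l+1}\subset R_l\otimes V$, and similarly for $R'$. Each cell has a mode with $\omega_i\le Cm$, as one sees by applying $\tilde h$ to a slowly varying function supported outside the zones.

Put one quark in such a mode in each of the outermost cells, so that the labels follow these two sequences, and put the later cells in their states $\Omega_j$. In this product state $\sum_j\la H_j\ra\le B:=C_{R,R'}\,m/\gamma$, by \re{sandwich}. Therefore $y_{p+1}\le2B+2\ve p$. Summing \re{rec},
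\[
(1-2\ve)\sum_{i=1}^p\min(z_i,\tfrac12)\le2B+4\ve p .
\]
Take $p=\lfloor J/2\rfloor$. The hypothesis on $L$, with a suitable constant, gives $p\ge B/\ve$, so $z_i\le7\ve$ for some $i\le p$. Set $q=J-i$ and $H_e=\Sigma_i-y_i$. Since $H_e\ge\frac12\Theta_i$, Eq.~\re{env} follows from \re{weak}. $\Box$

We now expand in a space-time square. The expansion of a single time step is that of Yarotsky \cite{yar}, which develops the one of \cite{ktas}. Insensitivity to boundary conditions is known for spin systems with bounded weak couplings \cite{yar2}. Our couplings are unbounded and the labels are constrained, so we give the argument in full.

Fix a small $\lambda>0$ and the time step $t=\log(1/\lambda)>4$. For a set $\BB$ of bonds, each touching an inner cell, let $\HH_\BB=H_e+\sum_{|j|\le q}H_j+\sum_{b\in\BB}\phi_b$. By inclusion and exclusion,
\[
e^{-t\HH}=\sum_\BB T_\BB,\qquad T_\BB=\sum_{\BB'\subset\BB}(-1)^{|\BB\setminus\BB'|}\,e^{-t\HH_{\BB'}} .
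\]
Multiply each $\phi_b$, $b\in\BB$, by a complex number $z_b$ with $|z_b|\le1/(t\ve)$. By \re{weak} and \re{env} this gives a holomorphic family of sectorial forms with real part at least $-|\BB|/t$. The corresponding semigroup at time $t$ is holomorphic in the $z_b$ and has norm at most $e^{|\BB|}$ \cite{kato}. Apply in each variable the Cauchy formula
\[
f(1)-f(0)=\frac{1}{2\pi i}\oint\frac{f(z)\,dz}{z(z-1)} .
\]
For $\ve$ small enough we get $\|T_\BB\|\le[et\ve/(1-t\ve)]^{|\BB|}\le\lambda^{2|\BB|}$.

An inner cell not touched by $\BB$ evolves by $P_j+e^{-tH_j}(1-P_j)$, and the second term has norm at most $\lambda$. Call a cell {\it active} if it is touched by $\BB$ or takes this second term. A set of $s$ active cells arises from at most $4^s$ sets $\BB$. Its total contribution to $e^{-t\HH}$ therefore has norm at most $(4\lambda)^s$.

Consider $2q+1$ time steps, indexed together with the inner cells by the square $\Lambda=[-q,q]^2\cap\mathbb Z^2$. Its boundary $\partial\Lambda$ has $8q$ points, and we put $\Lambda^\circ=\Lambda\setminus\partial\Lambda$. Define
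\[
Z_\Psi=\la\Psi,e^{-(2q+1)t\HH}\Psi\ra,\qquad Z_\OO=\la\OO\ra\,Z_\Psi .
\]
Then $Z_\Psi$ is a sum over active sets $X\subset\Lambda$, with weights of modulus at most $(4\lambda)^{|X|}$. Inactive points carry the rank-one projections $P_j$. All operators and all $\Omega_j$ are even, so no fermionic signs arise. Consequently each nearest-neighbour component $\Gamma$ of $X$ which avoids $\partial\Lambda$ factors out as a number $\zeta(\Gamma)$. This number obeys $|\zeta(\Gamma)|\le(4\lambda)^{|\Gamma|}$ and depends neither on $L$, nor on the environment, nor on $\Psi$.

For a finite set $\Delta\subset\mathbb Z^2$, let $Z(\Delta)$ be the sum over $X\subset\Delta$ of the product of the $\zeta(\Gamma)$ over the components of $X$. Write $\bar X$ for $X$ together with its neighbours. We have shown that
\beq\label{Zpsi}
Z_\Psi=\sum_X\zeta_\Psi(X)\,Z(\Lambda^\circ\setminus\bar X),\qquad|\zeta_\Psi(X)|\le(4\lambda)^{|X|},
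\eeq
where every component of $X$ now meets $\partial\Lambda$.

Since $\Psi$ is an eigenvector, $Z_\OO$ is obtained from $Z_\Psi$ by inserting the observable at the central time. For a Wilson loop we insert $\Phi$, evolve with the sources for a time $\gamma\tau$, and insert $\Phi^\dagger$. The cells and steps involved fit in a rectangle $\mathcal R$ within a distance $C_\OO$ of the origin, and we declare all its points active. In these steps we use the same $z_b$ with and without sources. By the last part of Lemma 3, the preceding bounds survive with an overall factor $C_\OO$.

If the component $X'\supset\mathcal R$ avoids $\partial\Lambda$, it too factors out. Its weight $\zeta_\OO(X')$ is independent of $L$, of the environment and of $\Psi$, and $|\zeta_\OO(X')|\le C_\OO(4\lambda)^{|X'|}$. Put
\beq\label{ODelta}
\la\OO\ra_\Delta=\sum_{\mathcal R\subset X'\subset\Delta}\zeta_\OO(X')\,\frac{Z(\Delta\setminus\bar X')}{Z(\Delta)},\qquad X'\ \mbox{connected}.
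\eeq

We use the Koteck\'y--Preiss theorem \cite{kp} in the following form. If $|\zeta(\Gamma)|\le(4\lambda)^{|\Gamma|}$ and $\lambda$ is below an absolute constant, then $Z(\Delta)\neq0$, and $\log Z(\Delta)$ is a sum of $\Delta$-independent terms over the clusters of connected sets contained in $\Delta$. The terms whose clusters contain a given point and have total size at least $s$ sum in modulus to at most $e^{-200s}$. In particular, removing a point from $\Delta$ changes $\log Z$ by at most $1$.

The ratios in \re{ODelta} are thus bounded by $e^{5|X'|}$. The number of connected sets of given size through a given point grows at most exponentially. Hence \re{ODelta} converges as $\Delta\uparrow\mathbb Z^2$, and we call the limit $\la\OO\ra_k$. It is bounded by $C_\OO$.

For $gL\ge C_\OO$, the rectangle $\mathcal R$ lies in the central square of radius $q/8$. If $\Delta$ contains the central square of radius $q/2$, then
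\beq\label{inner}
|\la\OO\ra_\Delta-\la\OO\ra_k|\le C_\OO\,e^{-25q}.
\eeq
Indeed, a set $X'$ which leaves the square of radius $q/4$ has at least $q/8$ points. For any other $X'$, the ratio in \re{ODelta} differs from its limit only through clusters joining $\bar X'$ to the complement of $\Delta$, and these have size at least $q/8$.

Now sort the terms of $Z_\OO-\la\OO\ra_kZ_\Psi$ by the set $X$ attached to $\partial\Lambda$. If $\bar X$ misses the square of radius $q/2$, the terms add up to
\[
\zeta_\Psi(X)\,Z(\Lambda^\circ\setminus\bar X)\,\big(\la\OO\ra_{\Lambda^\circ\setminus\bar X}-\la\OO\ra_k\big),
\]
and \re{inner} applies. Otherwise $|X|\ge q/8$, and the terms total at most $C_\OO(4\lambda e^5)^{|X|}|Z(\Lambda^\circ)|$ in modulus, whether or not $X$ contains $\mathcal R$. In both cases the contribution of $X$ is bounded by
\[
C_\OO\,e^{-25q}\,(4\lambda e^{205})^{|X|}\,|Z(\Lambda^\circ)| .
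\]
Every component of $X$ contains a point of $\partial\Lambda$. For small $\lambda$, therefore,
\[
\sum_X(4\lambda e^{205})^{|X|}\le\prod_{x\in\partial\Lambda}\Big(1+\sum_{\Gamma\ni x}(4\lambda e^{205})^{|\Gamma|}\Big)\le e^{8q},
\]
and we conclude that
\beq\label{upper}
|Z_\OO-\la\OO\ra_kZ_\Psi|\le C_\OO\,e^{-17q}\,|Z(\Lambda^\circ)| .
\eeq

The weights in \re{Zpsi} need not be positive, so $Z_\Psi$ must be bounded from below separately. Let $\HH'$ be the Hamiltonian of the inner cells alone, plus $\ve(H_{-q}+H_q)$. Let $\EE'$ be its lowest energy among states with matching labels and with both end labels $\mu_k$. The product of such a state with $\psi_e$ is a physical state. By Lemma 4, the eigenvalue of $\HH$ on $\Psi$ is thus at most $\EE'+10\ve$. With $\Omega=\bigotimes_{|j|\le q}\Omega_j$ and $30t\ve\le1$,
\[
Z_\Psi\ge e^{-q}\,e^{-(2q+1)t\EE'}\ge e^{-q}\,\la\Omega,e^{-(2q+1)t\HH'}\Omega\ra .
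\]
The last matrix element has the same kind of expansion on all of $\Lambda$, and in it every component factors out. The weights obey the same bound, and coincide with $\zeta$ inside $\Lambda^\circ$. Removing the $8q$ boundary points gives $Z_\Psi\ge e^{-9q}|Z(\Lambda^\circ)|$. Together with \re{upper},
\[
|\la\OO\ra-\la\OO\ra_k|\le C_\OO\,e^{-8q}.
\]
Since $q\ge J/2\ge cgL$, statements (1) and (2) of the Theorem are proved.

It remains to take $m\to\infty$. The bound \re{main} is uniform in $m$ and $a$, so it suffices to find the limit on the interval $(\mu_k,\mu_k)$ at fixed $L$. Treat this interval as a single block, without cuts. Lemma 2 then holds with $\tilde h=h$. Define $\hat H$ and $Y$ as in the proof of Lemma 3, summing over all links, and take $\delta=(g^2L/m)^{1/2}$. With or without sources,
\[
\pm(\hat H-Y)\le C\delta\,(Y+g^2L).
\]
So the inverses of $\hat H+g^2L$ and $Y+g^2L$ differ in norm by $O(\delta)$, uniformly in $a$. It follows that $\|e^{-\tau\hat H}-e^{-\tau Y}\|\to0$. Without sources, the ground state of $Y$ is the state with no quarks, and its gap grows with $m$. The ground state and energy of $\hat H$ therefore approach those of $Y$.

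In \re{loop} we may thus replace $\hat H$ by $Y$. In the gauge $U=1$, $\Phi$ adjoins the singlet of $S\otimes\bar S$ and creates no quarks. Between the sources $W_n=C_R$ on a component $R\subset\mu_k\otimes S$, which has probability $d_R/(d_{\mu_k}d_S)$; elsewhere $W_n=C_{\mu_k}$. This gives \re{frozen} and completes the proof of the Theorem.

Because the constants do not depend on $a$, the equivalence holds in every continuum limit of the expectation values. Such limits exist along subsequences, since the expectation values are bounded, but we have not shown that they are unique. Nor have we followed the dependence of $c_0$ on $N$. The main open case is that of light quarks. At $m=0$ the $SU(N)$ theory with one adjoint Majorana field is expected to have $2^{N-1}$ vacua \cite{kors}, so for $N\ge3$ the $N$-ality alone should no longer determine the state. Whether it does so for every $m>0$ is not decided by our method.

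\end{document}
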